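# De Finetti's dividend problem for general Lévy processes: a sharp criterion for barrier optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A company whose surplus is a Lévy process with Lévy measure $\Pi$ maximises the expected dividends paid until ruin, discounted at rate $q$. We prove that a barrier strategy is optimal, on every finite or infinite horizon, whenever $y\mapsto q+\Pi((-\infty,-y))$ is log-convex. The drift, the Gaussian part and the upward jumps are arbitrary, subject only to finiteness of the value. The condition is also necessary for barriers to be optimal at all premium rates and horizons. Under the same condition we solve the problems with Poissonian payment times and with a bounded dividend rate. The proofs use neither scale functions nor smoothness of the value function.

## 1. Introduction

### 1.1 The problem

Let $X$ be a real Lévy process with $X_0=0$, relative to a filtration satisfying the usual conditions. Its generator is
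$$\mathcal Af(y)=\gamma f'(y)+\tfrac{\sigma^2}{2}f''(y)+\int\big(f(y+z)-f(y)-f'(y)z1_{\{|z|<1\}}\big)\Pi(dz).$$
Write $\overline X$ and $\underline X$ for its running supremum and infimum, and $e_p$ for an independent exponential time of rate $p$. Throughout we assume $\int_{[1,\infty)}z\,\Pi(dz)<\infty$, since otherwise the value below is infinite for every $x>0$. The Lévy–Itô decomposition and Doob's inequality then give $\mathbb E\overline X_t\le C(1+t)$.

A *strategy* from initial capital $x\ge0$ is an adapted, nondecreasing, càdlàg process $L$ with $L_{0-}=0$ and $\Delta L_t\le(x+X_t-L_{t-})^+$. The surplus is $U=x+X-L$ and the ruin time is $\tau=\inf\{t\ge0:U_t<0\}$. Fix $q>0$. For a horizon $T\in(0,\infty]$ put
$$J_T(x,L)=\mathbb E\int_{[0,\tau\wedge T]}e^{-qt}\,dL_t,\qquad V_T(x)=\sup_LJ_T(x,L).$$
A *barrier* is a càdlàg function $b:[0,\infty)\to[0,\infty)$. It defines the strategy
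$$L^b_t=\sup_{s\le t}\,(x+X_s-b(s))^+ .$$
The barrier is *optimal* if $J_T(x,L^b)=V_T(x)$ for all $x\ge0$. The basic question, going back to de Finetti [6], is when an optimal barrier exists.

### 1.2 Previous results

**One-sided jumps, $T=\infty$.** Barriers can fail to be optimal, as Azcue and Muler [2] showed with gamma claims. For processes without upward jumps, following Avram, Palmowski and Pistorius [1], barrier optimality was proved under successively weaker conditions on $\Pi$:

- a completely monotone density (Loeffen [12]);
- a log-convex density (Kyprianou, Rivero and Song [11]);
- a log-convex tail (Loeffen and Renaud [13]).

Without downward jumps a barrier is always optimal (Bayraktar, Kyprianou and Yamazaki [3]). These proofs rely on scale functions, which require one-sided jumps.

**Two-sided jumps.** Noba [15] proved optimality of a double barrier when capital injections are compulsory, and extended this to Markov additive processes in [16]. In that problem ruin never occurs, and concavity of the value follows by averaging strategies. This argument is unavailable when ruin can occur.

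For the problem with ruin, barrier optimality was claimed in [23, 22] for certain upward jumps and completely monotone or log-convex downward densities. Noba [15] noted that those proofs appear flawed. The argument of [22] writes the value of the barrier $b$ as $h(x)/h'(b)$, with $h$ independent of $b$, and this formula does not account for upward jumps over $b$. I know of no complete proof even for double-exponential jump diffusions.

**Finite horizon.** An optimal barrier is known for Brownian motion (De Angelis and Ekström [5]). Miao [14] recently obtained one for renewal risk models with exponential claims. That paper also shows that, among claim laws with continuous nondecreasing hazard rate, only the exponential laws give optimal barriers for all parameters.

**Restricted payments.** The problems with a bounded dividend rate [10] and with Poissonian payment times [17] were solved for spectrally negative processes with a completely monotone Lévy density. The spectrally positive cases are in [8] and [18].

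### 1.3 Results

Define
$$k(y)=q+\Pi((-\infty,-y)),\qquad y>0,$$
and consider the condition

> **(LC)** $\log k$ is convex on $(0,\infty)$.

Sums of log-convex functions are log-convex, so (LC) holds if the downward tail is log-convex or zero. This covers hyperexponential jump diffusions, variance gamma, normal inverse Gaussian and CGMY processes, and stable processes of index above one. It also covers Pareto claims, and gamma or Weibull claims with shape at most one. In each case the upward jumps may be changed at will. The condition is strictly weaker than that of [13]: it holds for the tail $\lambda((1-y)^+)^2$ when $\lambda\le q$.

**Theorem 1.** *Assume (LC). Then $V_T$ is concave on $[0,\infty)$ for every $T\in(0,\infty]$. There is a bounded, nondecreasing, left-continuous function $B$ on $\mathbb R$, vanishing on $(-\infty,0]$, with the following properties.*

*(a) For every $T<\infty$, the barrier $t\mapsto B(T-t)$ is optimal.*

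*(b) For $T=\infty$, the constant barrier $B(\infty)$ is optimal.*

*(c) Let $\kappa_b=\inf\{t\ge0:\overline X_t-X_t>b\}$. The function*
$$H(b)=\mathbb E\big[\overline X_{\kappa_b\wedge e_q}\big]-b,\qquad b\ge0,$$
*has a smallest maximiser $b^*$, and the constant barrier $b^*$ is optimal for $T=\infty$.*

**Theorem 2.** *Suppose (LC) fails. Then there are $\theta,x_1,x_2>0$ with the following property. For all sufficiently large $c$, in the problem for the process $X_t+ct$ with horizon $\theta/c$, no barrier attains the value from both $x_1$ and $x_2$.*

Adding a drift does not change $k$, so the two theorems give an exact criterion.

**Corollary.** *For any $X$ and $q$ as above, the problem for $X_t+ct$ has an optimal barrier for every $c\ge0$ and every $T\in(0,\infty]$ if and only if (LC) holds.*

The necessity statement uses finite horizons. I do not claim that (LC) is necessary for the single horizon $T=\infty$.

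**Theorem 3.** *Assume (LC) and let $T=\infty$.*

*(a) Suppose dividends may be paid only at the epochs of an independent Poisson process. There is $b\in[0,\infty)$ such that paying the excess over $b$ at each epoch is optimal from every $x\ge0$.*

*(b) Suppose $L$ must be absolutely continuous, with $L_0=0$ and $0\le\dot L\le\delta$. There is $b\in[0,\infty)$ such that the unique strategy of this kind satisfying*
$$\dot L=\delta\ \text{ a.e. on }\{t:U_t>b\},\qquad \dot L=0\ \text{ a.e. on }\{t:U_t<b\}\tag{1.1}$$
*is optimal from every $x\ge0$.*

Even for spectrally negative processes, Theorem 3 weakens the complete monotonicity assumed in [10, 17] to (LC).

### 1.4 Method

We first allow payments only at Poisson times. The Wiener–Hopf factorisation splits one step of value iteration into an upward average and a Volterra equation. The upward average preserves the properties we need, whatever the upward jumps are. Under (LC) the Volterra kernel is log-convex, which forces the value net of capital to be unimodal. This is Lemma 5, the main new ingredient. We then let the Poisson rate tend to infinity.

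Lemma 4 combines Vigon's identity [21] with the argument of Hawkes [7]. Log-convexity is transferred to ladder processes in a similar way in [11, 22]. Approximation by discrete payment times is used for the capital injection problem in [16].

Besides standard stochastic calculus, we use three classical results.

- **(T1)** The variables $\underline X_{e_p}$ and $X_{e_p}-\underline X_{e_p}$ are independent, and the second has the law of $\overline X_{e_p}$ ([4, Ch. VI], [19, §45]).
- **(T2)** A Bernstein function has the form $\lambda\mapsto a_0+a\lambda+\int_{(0,\infty)}(1-e^{-\lambda y})\mu(dy)$, with $a_0,a\ge0$ and $\int(1\wedge y)\mu(dy)<\infty$. Finite pointwise limits of Bernstein functions are Bernstein [20, Ch. 3].
- **(T3)** If $s_j>0$ for $j\ge0$ and $s_j^2\le s_{j-1}s_{j+1}$ for $j\ge1$, then $1/\sum_j s_jz^j=c_0-\sum_{j\ge1}c_jz^j$ as formal series, with all $c_j\ge0$ (Kaluza [9]).

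Condition (LC) is assumed in Sections 2–5.

## 2. The unimodality lemma

Fix $r>0$ and put $p=q+r$ and $\alpha=r/p$. For $f\ge0$ on $[0,\infty)$ define
$$Pf(x)=\mathbb E\big[e^{-qe_r}f(x+X_{e_r});\,x+\underline X_{e_r}\ge0\big]=\alpha\,\mathbb E\big[f(x+X_{e_p});\,x+\underline X_{e_p}\ge0\big].$$
Let $S=\overline X_{e_p}$, which is integrable, and let $\rho$ be the law of $-\underline X_{e_p}$. By (T1),
$$Pf=\rho*g,\qquad g(y)=\alpha\,\mathbb Ef(y+S).\tag{2.1}$$
All convolutions are on $[0,\infty)$. Put
$$K(y)=p^{-1}\mathbb E\,k(y+S),\qquad A(y)=\alpha+K(y),\qquad y>0 .$$
Both functions are positive and nonincreasing. By (LC) and Hölder's inequality, both are log-convex.

**Lemma 4.** *The function $A$ is integrable near $0$. We have $\rho=\rho_0\delta_0+u(y)\,dy$ with $u$ nonincreasing, and there is $a\ge0$ such that*
$$a\,u(y)+(A*\rho)(y)=1\qquad\text{for all }y>0.\tag{2.2}$$
*If $\rho_0>0$, then $a=0$ and $\rho_0A(0+)=1$. If $\rho_0=0$, then $u(0+)=1/a\in(0,\infty]$. If $a>0$, then $u$ is bounded and continuous.*

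*Proof.* Hats denote Laplace transforms. Sample $X$ at the times $j2^{-n}<e_p$, obtaining a random walk with a geometric lifetime. The depth of its minimum is a geometric sum of i.i.d. ladder heights. The reciprocal of its Laplace transform therefore has the form $1+C\int(1-e^{-\lambda y})F(dy)$. Letting $n\to\infty$ and using (T2),
$$\phi(\lambda):=1/\hat\rho(\lambda)=1+a\lambda+\int(1-e^{-\lambda y})\mu(dy)$$
for some $a$ and $\mu$. This identity extends to $\operatorname{Re}\lambda\ge0$.

We next identify $\mu$. If $\mathbb Ee^{i\xi X_t}=e^{-t\Psi(\xi)}$, then (T1) gives
$$p\,\phi(i\xi)=(p+\Psi(\xi))\,\mathbb Ee^{i\xi S}.$$
Integrate this against the Fourier transform of a smooth function $w$ with compact support in $(-\infty,0)$. Since $w$ vanishes near $[0,\infty)$, we obtain
$$-p\int w(-y)\mu(dy)=\mathbb E(p-\mathcal A)w(S)=-\mathbb E\int w(S+z)\Pi(dz).$$
Hence $p\,\mu((y,\infty))=\mathbb Ek(y+S)-q$, that is, $A(y)=1+\mu((y,\infty))$. So $A$ is integrable near $0$, and
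$$\phi(\lambda)=\lambda\big(a+\hat A(\lambda)\big).\tag{2.3}$$

For $\varepsilon>0$ let $s_j=a1_{\{j=0\}}+\int_{j\varepsilon}^{(j+1)\varepsilon}A$. This sequence is bounded, and it satisfies the hypothesis of (T3) by Cauchy–Schwarz. Comparing coefficients gives $c_js_0\le c_0s_j$, so both series converge for $|z|<1$. Positivity on $(0,1)$ gives $\sum_{j\ge1}c_j\le c_0$. Thus $\lambda\mapsto1/\sum_js_je^{-\lambda j\varepsilon}$ is Bernstein.

As $\varepsilon\to0$ this function converges to $1/(a+\hat A(\lambda))=\lambda\hat\rho(\lambda)$, which is therefore Bernstein. Dividing its representation by $\lambda$ shows that $\rho=\rho_0\delta_0+u\,dy$, with $u$ nonincreasing and right-continuous.

By (2.3), $(a\delta_0+A\,dy)*\rho$ is Lebesgue measure. Hence $a\rho_0=0$ and
$$au+\rho_0A+A*u=1\quad\text{a.e.}$$
Splitting the convolution integral at its midpoint and using dominated convergence shows that $A*u$ is continuous on $(0,\infty)$. Right-continuity then gives (2.2) everywhere.

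Finally, $(A*u)(0+)=0$ whenever $A$ or $u$ is bounded. If $\rho_0>0$, then $A\le1/\rho_0$, and so $\rho_0A(0+)=1$. If $a>0$, then $u=(1-A*u)/a$ is bounded and continuous, with $u(0+)=1/a$. If $a=\rho_0=0$, then $A*u=1$, so $u$ is unbounded. ∎

Let $\mathcal C$ be the cone of continuous nondecreasing functions $[0,\infty)\to[0,\infty)$ of at most linear growth. By (2.1) and Lemma 4,
$$P\mathcal C\subset\mathcal C .$$
Call a function *unimodal with mode $m$* if it is nondecreasing on $[0,m]$ and nonincreasing on $[m,\infty)$.

**Lemma 5.** *Let $f\in\mathcal C$ be concave, and let $\beta>0$ and $b\ge0$. Suppose that $f(x)-\beta x$ is nonincreasing on $[b,\infty)$ and that $Pf(x)-\beta x$ is nondecreasing on $[0,b]$. Then $Pf(x)-\beta x$ is unimodal with a mode $m\in[b,\infty)$.*

*Proof.* Dividing $f$ by $\beta$, we may take $\beta=1$. With $g$ as in (2.1), put
$$v=Pf,\qquad h(x)=v(x)-x,\qquad \tilde g(x)=g(x)-\alpha x .$$
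The function $\tilde g$ is concave. Because $S\ge0$, it is nonincreasing on $[b,\infty)$. Since $v\le g$ and $\alpha<1$, we have $h(x)\to-\infty$. Hence
$$m=\max\{x\ge0:\ h\text{ is nondecreasing on }[0,x]\}$$
lies in $[b,\infty)$. We must show that $\eta(t)=h(m+t)-h(m)$ is nonincreasing.

*Step 1: a Volterra equation for $\eta$.* The Stieltjes measures $dg$, $dv$ and $dh$ are taken to include the atoms $g(0)$, $v(0)$ and $h(0)=v(0)=\rho_0g(0)$ at the origin. They have no other atoms. We have $dv=\rho*dg$. If $a>0$, then $v'=u*dg$ is continuous. If $a=0$, all terms with a factor $a$ below are omitted.

Convolving (2.2) with $dg$ gives $av'+A*dv=g$ on $(0,\infty)$. Equivalently, for every $x>0$,
$$ah'(x)+\alpha h(x)+\int_{[0,x]}K(x-y)\,dh(y)=\tilde g(x)-a-\int_0^xK.\tag{2.4}$$
Set $x=m+t$ and split the integral at $m$. This gives $a\eta'+A*d\eta=\Phi$ on $(0,\infty)$, where
$$\Phi(t)=\tilde g(m+t)-a-\alpha h(m)-\int_0^{m+t}K-\int_{[0,m]}K(m+t-y)\,dh(y).$$
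Convolving with $\rho$ and using (2.2) again, we obtain
$$\eta=\rho*\Phi.\tag{2.5}$$
Fubini's theorem applies here because $A*\rho\le1$ and $d\eta$ has locally finite variation. By (2.5), it suffices to show that $\Phi$ is nonpositive and nonincreasing.

*Step 2: the value $\Phi(0+)$.* Suppose first that $m=0$ and $\rho_0=0$. Then $b=0$ and $h(0)=0$, so $\Phi(t)=\tilde g(t)-a-\int_0^tK$ is nonincreasing, with $\Phi(0+)=g(0)-a$. If $g(0)>a$, then $u(0+)=1/a$ gives $dv\ge g(0)u\,dy\ge dy$ near $0$, contradicting $m=0$. So $\Phi\le0$, and this case is complete.

In the other two cases we claim that $\Phi(0+)=0$.

- If $m=0$ and $\rho_0>0$, then $\Phi(0+)=g(0)(1-\rho_0A(0+))=0$.
- If $m>0$, then $dh\ge0$ on $[0,m]$, and monotone convergence together with (2.4) at $x=m$ gives $\Phi(0+)=ah'(m)$. When $a>0$, the function $h$ is $C^1$, and the definition of $m$ forces $h'(m)=0$.

*Step 3: at most one sign change.* The function $\Phi$ is locally Lipschitz on $(0,\infty)$. Using right derivatives, $\Phi'(t)=K(m+t)R(t)$, where
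$$R(t)=\frac{\tilde g'(m+t)}{K(m+t)}-1+\int_{[0,m]}\frac{-K'(m+t-y)}{K(m+t-y)}\cdot\frac{K(m+t-y)}{K(m+t)}\,dh(y).$$
The first term is nonincreasing in $t$: its numerator is nonpositive and nonincreasing, and its denominator is positive and nonincreasing. Both factors in the integrand are nonnegative, and both are nonincreasing in $t$ because $K$ is log-convex. Since $dh\ge0$ on $[0,m]$, the function $R$ is nonincreasing.

Suppose $R(t_0)>0$ for some $t_0>0$. Then $\Phi$ is nonnegative and nondecreasing on $(0,t_0]$. By (2.5) so is $\eta$, contradicting the maximality of $m$. Hence $R\le0$, and $\Phi$ is nonpositive and nonincreasing. ∎

We will combine Lemma 5 with an elementary fact.

> **(F)** If $v(x)-\beta x$ is monotone or unimodal on an interval for every $\beta\in\mathbb R$, then $v$ is concave on that interval.

To see this, take $\beta$ to be the slope of a chord. Then $v(x)-\beta x$ has equal values at the two endpoints, so it is no smaller between them.

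## 3. Payments at Poisson times

Let $Mv(x)=\max_{0\le\ell\le x}\{\ell+v(x-\ell)\}$. Define $f_0(x)=x$ and, for $n\ge1$,
$$f_n=MPf_{n-1},\qquad h_n(x)=Pf_{n-1}(x)-x .$$

**Proposition 6.** *There are numbers $0=b_0\le b_1\le\dots\le\bar b<\infty$, with $\bar b$ independent of $r$, such that for every $n\ge1$:*

- *$h_n$ is unimodal with mode $b_n$, and hence $f_n(x)=x+h_n(x\wedge b_n)$;*
- *$f_n$ is concave and $f_n-f_{n-1}\in\mathcal C$.*

*Moreover, $\sup_nh_n(b_n)<\infty$ for each $r$.*

*Proof.* We use the following induction hypothesis, which holds for $n=0$:

> $f_n\in\mathcal C$ is concave; $f_n(x)-x$ is nondecreasing, and constant on $[b_n,\infty)$; and $Pf_n-f_n$ is nonnegative and nondecreasing on $[0,b_n]$.

For $\beta\ge1$, the concave function $f_n(x)-\beta x$ has a mode $b\le b_n$. For $\beta=1$ we take $b=b_n$. By the hypothesis, $Pf_n(x)-\beta x$ is nondecreasing on $[0,b]$, so it is unimodal by Lemma 5. In particular, $h_{n+1}$ has a mode $b_{n+1}\ge b_n$, and
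$$f_{n+1}(x)=x+h_{n+1}(x\wedge b_{n+1}).$$
For $\beta<1$, the function $Pf_n(x)-\beta x$ is nondecreasing on $[0,b_{n+1}]$. By (F), $h_{n+1}$ is concave on that interval. It is also nondecreasing there, so $f_{n+1}$ is concave.

The difference $f_{n+1}-f_n$ equals $Pf_n-f_n$ on $[0,b_n]$. On $[b_n,\infty)$ it equals $h_{n+1}(x\wedge b_{n+1})$ minus a constant. So it belongs to $\mathcal C$. On $[0,b_{n+1}]$, the function $Pf_{n+1}-f_{n+1}$ coincides with $P(f_{n+1}-f_n)\in\mathcal C$. This closes the induction.

For the bounds, $f_{n-1}(y)\le f_n(y)\le y+h_n(b_n)$ gives
$$b_n+h_n(b_n)=Pf_{n-1}(b_n)\le\alpha\,\mathbb E(b_n+X_{e_p})^++\alpha h_n(b_n).\tag{3.1}$$
Let $Z$ be the square-integrable martingale in the Lévy–Itô decomposition of $X$. Then $X_t$ is at most $|\gamma|t+Z_t$ plus the sum of the upward jumps of size at least one. Also $(b+z)^+\le b+z+z^2/(4b)$ for $b>0$. Hence
$$\mathbb E(b+X_t)^+\le b+C_0t\qquad(b\ge1),$$
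with $C_0$ depending only on $X$.

If $b_n\ge1$, then (3.1) and $h_n(b_n)\ge0$ give $(1-\alpha)b_n\le C_0/p$, that is, $b_n\le C_0/q$. Take $\bar b=\max(1,C_0/q)$. The last assertion now follows from (3.1). ∎

Let $T_0=0$ and let $T_1<T_2<\cdots$ be the epochs of an independent Poisson process of rate $r$, which we add to the filtration. Call a strategy *periodic* if it pays only at the times $T_j$. Let $Y_j=U_{T_j}+\Delta L_{T_j}$ be the surplus before the $j$th payment. Almost surely $X$ does not jump at any $T_j$, so the strong Markov property gives
$$\mathbb E\big[e^{-qT_{j+1}}f(Y_{j+1})1_{\{\tau\ge T_{j+1}\}}\,\big|\,\mathcal F_{T_j}\big]=e^{-qT_j}Pf(U_{T_j})1_{\{\tau\ge T_j\}}.\tag{3.2}$$
Backward induction yields
$$f_n(x)=\max_{L\text{ periodic}}\mathbb E\int_{[0,\tau\wedge T_n]}e^{-qt}dL_t.\tag{3.3}$$
By Proposition 6, the maximum is attained by paying $(Y_j-b_{n-j})^+$ at $T_j$, that is, by
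$$L_t=\max_{j\le n:\ T_j\le t}\,(x+X_{T_j}-b_{n-j})^+.\tag{3.4}$$

**Proof of Theorem 3(a).** The $f_n$ increase to a function $f$ with $f(x)\le x+C$, and the $b_n$ increase to some $b\le\bar b$. Monotone convergence gives $f=MPf$. The function $Pf(x)-x$ is nondecreasing on $[0,b)$ and nonincreasing on $[b,\infty)$. Since $Pf$ is nondecreasing, $b$ is a mode.

Thus $\ell+Pf(x-\ell)\le f(x)$ for $0\le\ell\le x$, with equality at $\ell=(x-b)^+$. Iterate this using (3.2). The remainder after $n$ steps is at most $\mathbb E[e^{-qT_n}(C+x+\overline X_{T_n})]$, which tends to $0$. So paying the excess over $b$ is optimal. The value is $f$ if a payment at time $0$ is allowed, and $Pf$ otherwise. ∎

## 4. Proof of Theorem 1

Ruin times need not be continuous under approximation of the paths. The following one-sided statement is enough.

**Lemma 7.** *Let $L^n,L$ be nonnegative nondecreasing càdlàg processes. Let $U^n,U$ be càdlàg processes with first passage times $\tau^n,\tau$ strictly below $0$. Let $\Theta_n$ be random times converging a.s. to $T\in(0,\infty]$. Suppose that, almost surely:*

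1. *$\limsup_nL^n_t\le L_t$ for all $t\ge0$;*
2. *$U^n_t\to U_t$ for all $t$ in a dense subset of $(0,T)$;*
3. *$L^n\le D$, where $\mathbb E\int_0^\infty e^{-qt}D_t\,dt<\infty$.*

*Then*
$$\limsup_n\mathbb E\int_{[0,\tau^n\wedge\Theta_n]}e^{-qt}dL^n_t\le\mathbb E\int_{[0,\tau\wedge T]}e^{-qt}dL_t .$$

*Proof.* Put $\zeta_n=\tau^n\wedge\Theta_n$ and $\zeta=\tau\wedge T$. If $\tau<T$, right-continuity gives open intervals arbitrarily close to $\tau$ on which $U<0$. By condition 2, $\limsup\tau^n\le\tau$. So $\limsup\zeta_n\le\zeta$ in all cases.

Condition 1 and the right-continuity of $L$ now give $\limsup L^n_{t\wedge\zeta_n}\le L_{t\wedge\zeta}$. Since
$$\int_{[0,\zeta_n]}e^{-qt}dL^n_t=q\int_0^\infty e^{-qt}L^n_{t\wedge\zeta_n}\,dt,$$
the reverse Fatou lemma finishes the proof. ∎

In this section condition 3 always holds with $D=x+\overline X$.

Take $r\in\mathbb N$, and write $f^r_n$ and $b^r_n$ for the objects of Section 3. Realise all the Poisson epochs as $T_j=\Gamma_j/r$, where $(\Gamma_j)$ are the epochs of a single unit-rate Poisson process $N$.

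The functions $s\mapsto b^r_{\lfloor rs\rfloor}$ are nondecreasing and bounded by $\bar b$. By Helly's theorem, along a subsequence they converge to a left-continuous nondecreasing function $B$ at all its continuity points in $(0,\infty)$. We fix this subsequence, which depends on neither $x$ nor $T$, and set $B=0$ on $(-\infty,0]$. By monotonicity,
$$i/r\to s\ge0\quad\Longrightarrow\quad\liminf b^r_i\ge B(s),\tag{4.1}$$
and $b_i^r\to B(s)$ if $s>0$ is a continuity point.

### Finite horizon

Fix $x\ge0$ and $T<\infty$, and put $n=n(r)=\lceil rT+r^{2/3}\rceil$. Almost surely $\Gamma_j-j=o(j^{2/3})$. Hence $\max_{j\le n}|T_j-j/r|\to0$ and $T_n\to T$, and $T_n>T$ for all large $r$.

*Step 1: $V_T(x)\le\liminf f^r_n(x)$.* Let $L$ be any strategy and put $\zeta=\tau\wedge T$. Define a periodic strategy $\tilde L$ that pays its arrears as far as possible:
$$\Delta\tilde L_{T_j}=\min\big\{L_{T_j\wedge\zeta}-\tilde L_{T_j-},\ (x+X_{T_j}-\tilde L_{T_j-})^+\big\},\qquad j\le n.$$
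Then $\tilde L\le L$, so $\tilde L$ is not ruined before $\zeta$. Also $\tilde L_{T_j}=L_{T_j}$ whenever $T_j<\zeta$. Therefore
$$\int_{[0,\zeta)}e^{-qt}d\tilde L_t\to\int_{[0,\zeta)}e^{-qt}dL_t\quad\text{a.s.}$$

If $\Delta L_\zeta>0$, then $x+X_\zeta-L_{\zeta-}\ge\Delta L_\zeta$. By right-continuity of $X$, the surplus of $\tilde L$ before payment stays above $\Delta L_\zeta-o(1)$ from time $\zeta$ until the first epoch $T_j\ge\zeta$. For large $r$, the strategy $\tilde L$ therefore survives to that epoch and pays at least $\Delta L_\zeta-o(1)$ there. Fatou's lemma and (3.3) give $J_T(x,L)\le\liminf f^r_n(x)$.

*Step 2: $\limsup f^r_n(x)\le J_T(x,L^b)$, where $b(t)=B(T-t)$.* Let $L^r$ be the strategy (3.4). The barrier $b$ has countably many jumps, so almost surely $X$ and $b$ have no common jump. We argue on this event.

Fix $t\ge0$. Choose a maximising index $j=j(r)$ in (3.4). Pass to a subsequence that realises $\limsup L^r_t$ and along which $T_j\to s\le t\wedge T$. By (4.1),
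$$\limsup L^r_t\le\big(x+\max(X_s,X_{s-})-b(s)\big)^+\le L^b_t ,$$
where $X_{0-}=0$. The second inequality holds because $b$ is continuous at $s$ whenever $X$ is not.

Conversely, let $s<t<T$, with $s$ a continuity point of both $X$ and $b$. Taking $j=\lfloor rs\rfloor$ gives $\liminf L^r_t\ge(x+X_s-b(s))^+$. Such points $s$ are dense and $X-b$ is right-continuous, so $\liminf L^r_t\ge L^b_{t-}$.

Thus $L^r_t\to L^b_t$ at every continuity point of $L^b$ in $(0,T)$. Lemma 7, with horizons $T_{n(r)}$, proves Step 2.

The two steps give
$$V_T(x)=J_T(x,L^b)=\lim f^r_{n(r)}(x).$$
This proves (a). It also shows that $V_T$ is concave, being a limit of concave functions.

### Infinite horizon

Monotone convergence gives $V_T\uparrow V_\infty$, so $V_\infty$ is concave. As $T\to\infty$, the barriers $B(T-\cdot)$ converge locally uniformly to the constant $\hat b=B(\infty)$, and the corresponding strategies converge locally uniformly to $L^{\hat b}$. Lemma 7 gives $V_\infty(x)\le J_\infty(x,L^{\hat b})$. This proves (b).

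### The level of the barrier

For a constant barrier $b$ and $x\ge b$, we have $L^b=x-b+\overline X$ and $\tau=\kappa_b$. Hence
$$J_\infty(x,L^b)=x+H(b).$$
Taking $x$ large shows that every optimal constant barrier maximises $H$. In particular $\hat b$ does.

Let $b<\hat b$ be another maximiser. We show that it is also optimal. The function $V_\infty(y)-y$ is nondecreasing, because extra capital can be paid out at once. It equals $H(\hat b)$ for $y\ge\hat b$ and is at least $H(b)=H(\hat b)$ for $y\ge b$. Therefore
$$V_\infty(y)=y-b+V_\infty(b),\qquad y\ge b.\tag{4.2}$$

For $0<\varepsilon<\hat b-b$, let $L^{(\varepsilon)}$ pay the surplus down to $b$ whenever it is at least $b+\varepsilon$. Its payment times do not accumulate, since $X$ is càdlàg. Let $L^{(\varepsilon,j)}$ follow $L^{(\varepsilon)}$ through its $j$th payment and use the barrier $\hat b$ afterwards, with $L^{(\varepsilon,0)}=L^{\hat b}$.

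The strategies $L^{(\varepsilon,j-1)}$ and $L^{(\varepsilon,j)}$ agree before the $j$th payment time of $L^{(\varepsilon)}$. If that time is reached without ruin, with surplus $y$, their continuation values are the two sides of (4.2). So every $L^{(\varepsilon,j)}$ is optimal. By Lemma 7, so is $L^{(\varepsilon)}$. Since $L^b-\varepsilon\le L^{(\varepsilon)}\le L^b$, Lemma 7 then shows that the barrier $b$ is optimal.

Finally, let $b^*$ be the infimum of the maximisers of $H$. It is a limit of optimal constant barriers, so it is optimal by Lemma 7. Hence it is itself a maximiser. This proves (c). ∎

## 5. Bounded dividend rates: proof of Theorem 3(b)

**Uniqueness in (1.1).** Let $L$ and $L'$ solve (1.1) from $x$ and $x'$, along the same path of $X$. Where $L-L'>|x-x'|$ we have $U<U'$, so either $U<b$ or $U'>b$. In both cases $\dot L\le\dot L'$ a.e. By symmetry,
$$|L-L'|\le|x-x'|.\tag{5.1}$$
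In particular the solution is unique. Existence is shown below.

**An auxiliary problem.** Put $\varepsilon=\delta/r$ and consider the surplus
$$U_t=x+X_t-\delta t+\varepsilon N_{rt}-L_t,$$
where an amount in $[0,\varepsilon]$ may be paid at each $T_j$, $j\ge1$. In this section $P$ is the operator of Section 2 for the process $X_t-\delta t$, which also satisfies (LC). Define
$$\tilde Mv(x)=\max_{0\le\ell\le\varepsilon}\{\ell+v(x+\varepsilon-\ell)\}.$$

Let $v\in\mathcal C$ be bounded and concave, and let $b$ maximise $v(y)-y$. The maximum above is attained at $\ell=\min\{\varepsilon,(x+\varepsilon-b)^+\}$, and the right derivatives satisfy
$$(\tilde Mv)'(x)=\max\big\{v'(x+\varepsilon),\ \min(1,v'(x))\big\}.$$
It follows that $\tilde Mv\in\mathcal C$ is bounded and concave, and that $v-\tilde Mv$ is nondecreasing. It also follows that, for two such functions, $v_1-v_2\in\mathcal C$ implies $\tilde Mv_1-\tilde Mv_2\in\mathcal C$.

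Set $w_0=0$ and $w_{n+1}=P\tilde Mw_n$. Then $0\le w_n\le\alpha\varepsilon/(1-\alpha)=\delta/q$. We show by induction that $w_n\in\mathcal C$ is concave and $w_{n+1}-w_n\in\mathcal C$. This is clear for $n=0$.

Given the claim for $n$, put $f=\tilde Mw_n$. The function
$$Pf-f=(w_{n+1}-w_n)+(w_n-\tilde Mw_n)$$
is nondecreasing. For each $\beta>0$, Lemma 5 therefore applies at a mode of $f(x)-\beta x$. For $\beta\le0$, the function $Pf(x)-\beta x$ is monotone. By (F), $w_{n+1}=Pf$ is concave. Finally,
$$w_{n+2}-w_{n+1}=P(\tilde Mw_{n+1}-\tilde Mw_n)\in\mathcal C.$$

The map $P\tilde M$ is an $\alpha$-contraction in the supremum norm, so $w_n$ converges uniformly to a concave fixed point $w^r\in\mathcal C$. Iterating the analogue of (3.2) shows that $w^r$ is the value of the auxiliary problem. It is attained by the strategy $L^r$ that pays
$$\min\{\varepsilon,\ (U_{T_j-}+\varepsilon-b_r)^+\}$$
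at $T_j$, where $b_r\le\delta/q$ maximises $w^r(y)-y$. We continue this rule after ruin. Pass to a subsequence along which $b_r\to b$.

**Convergence of the strategies.** Almost surely $\varepsilon N_{rt}\to\delta t$ locally uniformly. The increments of $L^r$ lie between $0$ and those of $\varepsilon N_{rt}$. So every subsequence of $(L^r)$ has a locally uniformly convergent subsequence, and each limit $L$ satisfies $L_0=0$ and $0\le\dot L\le\delta$.

If $x+X_t-L_t>b$, this inequality holds with a margin on a right neighbourhood of $t$. For large $r$ all payments in that neighbourhood equal $\varepsilon$, so the right derivative of $L$ at $t$ is $\delta$. In the same way it is $0$ if $x+X_t-L_t<b$. Thus $L$ solves (1.1).

By uniqueness the whole sequence converges. The limit, denoted $L^{*,x}$, does not depend on $N$. Fixing a typical realisation of $N$ shows that it is adapted to the original filtration.

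Apply Lemma 7 with $D_t=\delta(1+t)\sup_sN_s/(1+s)$. The supremum is integrable, by Doob's inequality for the reverse martingale $N_s/s$. We obtain
$$\limsup_rw^r(x)\le J_\infty(x,L^{*,x}).\tag{5.2}$$

**Optimality.** Let $L$ be any strategy from $x$ with rate at most $\delta$, and let $\eta>0$. In the auxiliary problem started from $x+\eta$, let $\tilde L$ pay $\min\{\varepsilon,L_{T_j}-\tilde L_{T_j-}\}$ at $T_j$. The arrears satisfy
$$0\le L_{T_j}-\tilde L_{T_j}\le\max_{i\le j}\{\delta(T_j-T_i)-\varepsilon(j-i)\},$$
and the right side tends to $0$ uniformly on bounded time intervals. Hence $\tilde L\to L$ and $\tilde U\to U+\eta$ locally uniformly, so $\liminf\tilde\tau\ge\tau$.

Since $L$ is continuous, Fatou's lemma and (5.2) give
$$J_\infty(x,L)\le\liminf_rw^r(x+\eta)\le J_\infty(x+\eta,L^{*,x+\eta}).$$
Let $\eta\downarrow0$. By (5.1) and Lemma 7, $J_\infty(x,L)\le J_\infty(x,L^{*,x})$. ∎

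## 6. Necessity: proof of Theorem 2

For $y>0$ and $h\ge0$ define
$$G(y)=qy-\gamma-\int\big(\max(z,-y)-z1_{\{|z|<1\}}\big)\Pi(dz),\qquad \psi_h(y)=hk(y)+G(y).$$
We will see that $\psi_h(y)$ is the cost per unit time of holding surplus $y$ when premium income $h$ is still to come.

We have $G(y)-G(y')=\int_{y'}^yk$. So $G$ is continuous, strictly increasing and unbounded above. It is integrable near $0$, because $\int_0^1yk(y)\,dy<\infty$. The function $k$ is nonincreasing and right-continuous. Hence $\psi_h$ is right-continuous and lower semicontinuous, and
$$\psi_h(y)\ge G(y+h)\ge G(h)\qquad(h>0).$$
Put
$$\psi^*_x(h)=\inf_{0<y<x}\psi_h(y),\qquad\psi^*=\psi^*_\infty,\qquad D_h(y)=\psi_h(y)-\psi^*(h)\ge0 .$$
For $x\in(0,\infty]$, the function $\psi^*_x$ is finite and concave on $(0,\infty)$, hence continuous, and it is integrable near $0$. Values at $y=0$ are understood as right limits.

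### Step 1: failure of (LC) gives two separated minima

We claim that there are $h_0,\eta>0$ and $0<y_1<y_2<y_3$ such that
$$\psi^*_{y_1}(h_0)=\psi_{h_0}(y_3)=\psi^*(h_0),\qquad D_{h_0}\ge\eta\ \text{ on }[y_1,y_2].\tag{6.1}$$

Fix $y$ with $k(y)>q$. Both $\inf_{(0,y]}\psi_h$ and $\inf_{[y,\infty)}\psi_h$ are continuous in $h>0$. For small $h$ the first is smaller, because $G(y/2)<G(y)$. For large $h$ the second is smaller, because the first is at least $(h-1)k(y)+\psi^*(1)$ and $k(y')<k(y)$ for some $y'>y$. So the two infima are equal at some $h(y)>0$.

Suppose that each such $y$ minimises $\psi_{h(y)}$. Then $\tilde k=k\circ G^{-1}$ has a supporting line from below at every point of its domain, the line being horizontal where $k=q$. So $\tilde k$ is convex. It follows that $k$ is locally Lipschitz, and that the right derivative $(\log k)'=\tilde k'\circ G$ is nondecreasing. This is (LC), a contradiction.

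Hence some $y$ does not minimise $\psi_{h(y)}$. Take $h_0=h(y)$. Lower semicontinuity provides $\eta$ and an interval $[y_1,y_2]$ around $y$. Since $\psi_{h_0}\to\infty$ at infinity, it also provides the minimiser $y_3$. This proves (6.1).

As $G$ is increasing, (6.1) forces $k(y_2)>k(y_3)$. Comparing with $\psi_h(y_3)$, we get for $h\ge h_0$
$$D_h\ge\eta\ \text{ on }[y_1,y_2],\qquad D_h\ge(h-h_0)\big(k(y_2)-k(y_3)\big)\ \text{ on }[0,y_2].\tag{6.2}$$

Let $x_1=(y_1+y_2)/2$. For $y>y'$, the difference $\psi_h(y)-\psi_h(y')$ is nonincreasing in $h$. So (6.1) gives $\psi^*_{x_1}=\psi^*$ on $(0,h_0]$. By continuity, choose $w\in(0,(y_2-y_1)/2)$ such that $\psi^*_{x_1}-\psi^*\le\eta/2$ on $[h_0,h_0+w]$.

Put $\theta=h_0+w$, and choose $x_2>\max(1,y_2)$ with $G(x_2)>\psi_\theta(1)$. Then
$$\int_0^\theta(\psi^*_{x_1}-\psi^*)\,dh\le\frac{\eta w}2,\qquad\int_0^\theta(\psi^*_{x_2}-\psi^*)\,dh=0.\tag{6.3}$$

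From now on the surplus is $U_t=x+ct+X_t-L_t$ and the horizon is $T=\theta/c$. Write $V^c$ for the value, $\zeta=\tau\wedge T$ and $h_t=\theta-ct$.

### Step 2: an upper bound for every strategy

We show that
$$J_T(x,L)\le x+\theta-\mathbb E\int_0^\zeta e^{-qt}\psi_{h_t}(U_t)\,dt.\tag{6.4}$$

For $t\le\zeta$ let
$$\hat X_t=X_t+\sum_{0<s\le t}(-\Delta X_s-U_{s-})^+,$$
so that a ruinous jump is capped at the available surplus. Then $U_t^++h_t=x+\theta+\hat X_t-L_t$. Integration by parts gives
$$\int_{[0,\zeta]}e^{-qt}dL_t=x+\theta+\int_0^\zeta e^{-qt}d\hat X_t-q\int_0^\zeta e^{-qt}(U_t+h_t)\,dt-e^{-q\zeta}(U_\zeta^++h_\zeta).$$

Ruin by a jump has intensity $k(U_{t-})-q$. By the compensation formula, $\mathbb E\int_0^\zeta(k(U_t)-q)\,dt\le1$. In particular, if $k(0+)=\infty$, the time spent at $0$ before $\zeta$ is null. The same formula gives
$$\mathbb E\big[e^{-q\zeta}h_\zeta\big]\ge\mathbb E\int_0^\zeta e^{-qt}h_t\,(k(U_t)-q)\,dt$$
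and
$$\mathbb E\int_0^\zeta e^{-qt}d\hat X_t=\mathbb E\int_0^\zeta e^{-qt}\big(qU_t-G(U_t)\big)\,dt .$$
To justify the last identity, subtract from $\hat X$ the integrable Lévy process obtained from $X$ by replacing each jump $z$ with $\max(z,-1)$. The remaining jumps have absolute compensator density at most $k(U_t)+k(1)U_t$, whose integral over $[0,\zeta]$ has finite mean. Substituting both formulas proves (6.4).

### Step 3: a lower bound for the value

We show that, for $x>0$,
$$\limsup_{c\to\infty}c\,\big(x+\theta-V^c(x)\big)\le\int_0^\theta\psi^*_x(h)\,dh.\tag{6.5}$$

Let $F\subset(0,x)$ be a finite set of continuity points of $k$, and let $y(h)$ be the smallest minimiser of $\psi_h$ over $F$. This is a nondecreasing, left-continuous step function of $h$. Use the barrier $y(h_t)$ for $t<T$, and pay out everything at $T$. The function $x+ct-y(h_t)$ is positive and nondecreasing, so
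$$\sup_{t<T}|U_t-y(h_t)|\le2\sup_{t\le T}|X_t|\longrightarrow0\quad\text{a.s. as }c\to\infty.\tag{6.6}$$

For $0<\varepsilon<\min F$, take a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[\varepsilon,\infty)$. Put $W_h(y)=(y+h)\chi(y)$. This function has the following properties:

- it vanishes at ruin, and $W_0(y)\le y^+$;
- its slope in $y$ is $1$ wherever dividends are paid before $T$;
- $(\partial_y-\partial_h)W_h(y)=(y+h)\chi'(y)\ge0$.

Apply Itô's formula to $e^{-qt}W_{h_t}(U_t)$ up to $\zeta$, before the final payment. The martingale terms have mean zero, because $U\in[0,x]$ before $\zeta$ and the large upward jumps are integrable. We obtain
$$V^c(x)\ge x+\theta+\mathbb E\int_0^\zeta e^{-qt}(\mathcal A-q)W_{h_t}(U_t)\,dt .$$
The function $(h,y)\mapsto(\mathcal A-q)W_h(y)$ is continuous on $[0,\theta]\times[0,x]$. By (6.6) and dominated convergence, the left side of (6.5) is at most
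$$-\int_0^\theta(\mathcal A-q)W_h(y(h))\,dh.$$

For $y\in F$ we have $\Pi(\{-y\})=0$. Hence $(\mathcal A-q)W_h(y)\to-\psi_h(y)$ as $\varepsilon\to0$, uniformly in $h\le\theta$. This gives the bound $\int_0^\theta\min_F\psi_h\,dh$. Let $F$ increase to a dense subset of $(0,x)$. Right-continuity of $\psi_h$ and monotone convergence give (6.5).

### Step 4: one barrier cannot serve both initial capitals

Suppose that, along a sequence $c\to\infty$, some barrier $b_c$ attains the value from both $x_1$ and $x_2$. Denote the corresponding objects by $L^i$, $U^i$ and $\zeta_i$, for $i=1,2$.

By (6.5),
$$x_i+\theta-O(1/c)\le V^c(x_i)\le\mathbb EL^i_{\zeta_i}\le x_i+c\,\mathbb E\zeta_i+\mathbb E\overline X_T .$$
Since $c\zeta_i\le\theta$ and $\mathbb E\overline X_T\to0$, it follows that $c\zeta_i\to\theta$ in probability. Therefore
$$c\,\mathbb E\int_0^{\zeta_i}e^{-qt}\psi^*(h_t)\,dt\to\int_0^\theta\psi^*(h)\,dh.$$
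Define
$$\mathcal R_i=c\,\mathbb E\int_0^{\zeta_i}D_{h_t}(U^i_t)\,dt.$$
Combining (6.3), (6.4) and (6.5) gives
$$\limsup\mathcal R_1\le\eta w/2,\qquad\mathcal R_2\to0.\tag{6.7}$$

Consider the event that $c\zeta_2>w$ and $U^2_t\le y_2$ throughout $ct\in[3w/4,w]$. On this event, the second inequality in (6.2) bounds $c\int_0^{\zeta_2}D_{h_t}(U^2_t)\,dt$ below by a positive constant. So its probability tends to $0$. Hence, with probability tending to one, there is a time $t'$ with
$$ct'\in[3w/4,w]\qquad\text{and}\qquad U^2_{t'}>y_2.$$
By the choice of $w$, also with probability tending to one,
$$x_1+ct+X_t\in[y_1,y_2]\qquad\text{for all }t\le w/c .$$

Work on the intersection of these two events. Both strategies come from the same barrier, so
$$L^i_t=(x_i+\Lambda_t)^+,\qquad\Lambda_t=\sup_{s\le t}\,(cs+X_s-b_c(s)).$$
If $L^1_{t'}>0$, then $U^2_{t'}=U^1_{t'}\le y_2$, which is false. So $L^1=0$ on $[0,t']$, and $U^1$ stays in $[y_1,y_2]$ during that interval.

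The first inequality in (6.2) now gives $\liminf\mathcal R_1\ge3\eta w/4$. This contradicts (6.7) and proves Theorem 2. ∎
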